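\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\providecommand{\R}{\mathbb R}
\providecommand{\E}{\mathsf E}
\providecommand{\prob}{\mathsf P}
\providecommand{\e}{\mathrm e}
\providecommand{\Sp}{\mathbb S}
\providecommand{\BL}{\mathrm{BL}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\title{The range of exponents in the spherical Brascamp--Lieb inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
In what follows $n\geq 2$ is an integer, $\sigma$ is the uniform probability
measure on the unit sphere $\Sp^n$ of $\R^{n+1}$, and
\[
\nu(dt)=\kappa_n(1-t^2)^{\frac n2-1}\,dt,\qquad t\in[-1,1],
\]
is the law of one coordinate under $\sigma$. The norm $\Vert g\Vert_p$ is taken
with respect to the law of the variable on which $g$ depends, usually $\nu$,
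and we agree that $1/0=\infty$. The letters $C$ and $\delta$ stand for positive
universal constants, which may change from line to line.

Lehec~\cite{lehec} extended Borell's variational formula~\cite{borell} to
Riemannian manifolds. The main application of that identity is the inequality
of Carlen, Lieb and Loss~\cite{cll}, Theorem~4 in~\cite{lehec}: for
non--negative functions $g_i$,
\begin{equation}\label{eq:cll}
\int_{\Sp^n}\prod_{i=1}^{n+1}g_i(x_i)\,\sigma(dx)\leq\prod_{i=1}^{n+1}\Vert g_i\Vert_2 .
\end{equation}
This is the statement that we improve. Given $c\in[0,1]^{n+1}$, let
$\BL(c)\in[1,\infty]$ be the best constant in
\begin{equation}\label{eq:bl}
\int_{\Sp^n}\prod_{i=1}^{n+1}g_i(x_i)\,\sigma(dx)
\leq\BL(c)\prod_{i=1}^{n+1}\Vert g_i\Vert_{1/c_i} .
\end{equation}
Inequality~\eqref{eq:cll} was generalized in~\cite{bcm,bclm,bramati1,caputo},
and in the present setting these works give $\BL(c)=1$ when $c_i+c_j\leq1$ for
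all $i\neq j$. The proof by Borell's formula cannot do better. Indeed it yields
the inequality for the heat kernel at all times and from all starting points,
and the behaviour in small time at the point $(e_i+e_j)/\sqrt2$ forces
$c_i+c_j\leq1$, see~\cite[sections 2 and 3.1]{bclm}. Einav~\cite{einav} refined
the entropic form of~\eqref{eq:cll} under extra hypotheses on the density.
Bramati~\cite{bramati1,bramati2} found the best common exponent for various
symmetric families of functions, and he raises in~\cite[section~3]{bramati2}
the problem of the conditions that unequal exponents must satisfy.

For two functions more can be said, thanks to convex geometry. The intersection
inequality of Busemann~\cite{busemann} asserts that the Funk transform, which
averages a function over the great spheres of codimension one, has norm $1$ from
$L^{(n+1)/n}(\sigma)$ to $L^{n+1}(\sigma)$; see~\cite{rubin} for this
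formulation. Applied to a function of one coordinate it reads
\begin{equation}\label{eq:busemann}
\int_{\Sp^n}g_1(x_1)g_2(x_2)\,\sigma(dx)\leq\Vert g_1\Vert_{1+1/n}\Vert g_2\Vert_{1+1/n}.
\end{equation}

Our purpose is to find the whole range of exponents. We show that $\BL(c)$ is
finite if and only if
\begin{equation}\label{eq:range}
n\,c_i+\sum_{j\neq i}c_j\leq n\qquad\text{for every } i\leq n+1,
\end{equation}
and that $\BL(c)=1$ on all of this range as soon as $n$ is at least a universal
constant $n_0$. The extreme points of~\eqref{eq:range} correspond to the
inequalities
\begin{equation}\label{eq:k}
\int_{\Sp^n}\prod_{i=1}^{k}g_i(x_i)\,\sigma(dx)\leq\prod_{i=1}^{k}\Vert g_i\Vert_p,
\qquad p=1+\frac{k-1}n,
\end{equation}
which go from~\eqref{eq:busemann} to~\eqref{eq:cll}, and in which $p$ is
optimal. We obtain~\eqref{eq:k} in every dimension and for every $k\leq n+1$,
except in the finitely many cases $3\leq k=n<n_0$. In those cases we get the
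optimal exponent, but with a universal constant in place of $1$. We also treat
projections onto orthogonal subspaces of higher dimension.

The main argument, given in the next section, uses no semigroup. As in the work
of Caputo and Salez~\cite{caputo}, the aim is to show that an optimizer has to
be constant. They do so by contracting a Lipschitz norm. We use instead an
integral identity of Pohozaev or Kazdan--Warner type, in which the
Euler--Lagrange equation is tested against the sign of the derivative, as in
Kato's inequality.

\section{An inequality for the Dirichlet law}
\label{sec:dirichlet}
Let $k\geq2$ and let $a_1,\dotsc,a_k,b$ be positive numbers. In this section
$y=(y_1,\dotsc,y_k)$ is a random vector whose density is proportional to
\[
y_0^{b-1}\prod_{i=1}^ky_i^{a_i-1},\qquad\text{where } y_0=1-y_1-\dots-y_k,
\]
on the simplex where $y_0,\dotsc,y_k$ are positive. The indices $i,j$ range
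over $\{1,\dotsc,k\}$.
\begin{thm}\label{thm:dirichlet}
Assume that $b\geq1$, and let $c_1,\dotsc,c_k\in[0,1]$ satisfy
\begin{equation}\label{eq:cond}
\sum_{j\neq i}(c_i+c_j-1)\,a_j\leq(1-c_i)\,b\qquad\text{for every }i.
\end{equation}
Assume also either that $c_i\geq1/2$ for all $i$, or that $k=2$ and
$c_1+c_2\geq1$. Then for all non--negative measurable functions $g_i$
\[
\E\Big[\prod_{i=1}^kg_i(y_i)\Big]\leq\prod_{i=1}^k\Vert g_i\Vert_{1/c_i}.
\]
\end{thm}
\begin{rem}
The hypothesis on $b$ cannot simply be dropped. If $k=2$, indicators of a small
interval around $1/2$ show that $c_1+c_2\leq1+b$ is necessary. So the conclusion
fails for $a_1=a_2=b<1/3$ and $c_1=c_2=2/3$.
\end{rem}

We begin with two reductions. By approximation and homogeneity it is enough to
treat functions with values in $[1,M]$, where $M>1$ is fixed but arbitrary.
Next, replacing each $c_i$ by $(1-\varepsilon)c_i+\varepsilon/2$ preserves the
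hypotheses and makes~\eqref{eq:cond} strict. Since we can let $\varepsilon$
tend to $0$ at the end, we assume that $0<c_i<1$ and that
\begin{equation}\label{eq:lambda}
\lambda_{ij}:=\frac{c_i+c_j-1}b\geq0\quad(i\neq j),\qquad
\gamma_i:=1-c_i-\sum_{j\neq i}\lambda_{ij}a_j>0 .
\end{equation}
Among functions with values in $[1,M]$, the ratio
\begin{equation}\label{eq:ratio}
\E\Big[\prod_ig_i(y_i)\Big]\Big/\prod_i\Vert g_i\Vert_{1/c_i}
\end{equation}
attains its maximum. Indeed, along a suitable maximizing sequence each $g_i$
converges weak$^*$ in $L^\infty[0,1]$. The tensor product then converges
weak$^*$ in $L^\infty([0,1]^k)$, so the numerator converges, while the norms
are lower semicontinuous. We fix a maximizer $(g_1,\dotsc,g_k)$, and our task is
to prove that each $g_i$ is constant. Let $\E_*$ denote expectation under the
probability measure whose density with respect to the law of $y$ is proportional
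to $\prod_ig_i(y_i)$, and set
\[
\alpha_i=\sum_{j\neq i}a_j,\qquad\eta_i=\frac{1-c_i}{\alpha_i}.
\]
\begin{lem}\label{lem:euler}
Each $g_i$ has a version which is locally Lipschitz on $[0,1)$. Let
$u_i=(\log g_i)'$. The function $(1-t)u_i(t)$ is essentially bounded, and
\begin{equation}\label{eq:slope}
(1-t)\,u_i(t)\leq c_i/\eta_i
\end{equation}
almost everywhere. Moreover, for almost every $t$ such that $u_i(t)\neq0$,
\begin{equation}\label{eq:euler}
(1-c_i)(1-t)\,u_i(t)+c_i\,\E_*\Big[\sum_{j\neq i}y_ju_j(y_j)\Bigm| y_i=t\Big]=0 .
\end{equation}
\end{lem}
\begin{proof}
Given $y_i=t$, the vector $(y_j)_{j\neq i}$ is distributed as $(1-t)\xi$, where
$\xi$ has the Dirichlet law with parameters $(a_j)_{j\neq i}$ and $b$. For
$t\in[0,1)$ let
\[
T_i(t)=\E\Big[\prod_{j\neq i}g_j\big((1-t)\xi_j\big)\Big]\in[1,M^{k-1}].
\]
Differentiating~\eqref{eq:ratio} along the segment from $g_i$ to another
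function $h$ with values in $[1,M]$, we find
$\E[(h-g_i)(T_i-z_ig_i^{1/c_i-1})(y_i)]\leq0$, where $z_i>0$ does not depend on
$h$. Consequently, almost everywhere,
\begin{equation}\label{eq:clip}
g_i=\min\Big\{M,\ \max\big\{1,\ (T_i/z_i)^{c_i/(1-c_i)}\big\}\Big\},
\end{equation}
and we use this version of $g_i$. By a change of variables,
$L^{\alpha_i}T_i(1-L)$ is a constant multiple of
\[
\int_{\{v_j>0,\ \sum v_j<L\}}\Big(1-\frac1L\sum_{j\neq i}v_j\Big)^{b-1}
\prod_{j\neq i}g_j(v_j)\,v_j^{a_j-1}\,dv_j .
\]
Since $b\geq1$ this is a non--decreasing function of $L\in(0,1]$. The same is
true of $L^{\alpha_i}(M^{k-1}-T_i(1-L))$, as we see upon replacing
$\prod_{j\neq i}g_j$ by the non--negative function $M^{k-1}-\prod_{j\neq i}g_j$.
These two monotone functions have a smooth sum. Therefore $T_i$ is locally
Lipschitz on $[0,1)$ and
\[
-\alpha_iM^{k-1}\leq(1-t)\,T_i'(t)\leq\alpha_iT_i(t).
\]
By~\eqref{eq:clip} the function $g_i$ is locally Lipschitz too, and at almost
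every point $u_i$ is equal either to $0$ or to $\frac{c_i}{1-c_i}T_i'/T_i$. This
gives the boundedness and~\eqref{eq:slope}. Lastly, if $t$ stays away from $0$
then $(1-t)\xi_j$ stays in an interval on which $g_j$ is Lipschitz. So we may
differentiate the definition of $T_i$ under the expectation, and for almost
every $t$
\[
(1-t)\frac{T_i'(t)}{T_i(t)}=-\E_*\Big[\sum_{j\neq i}y_ju_j(y_j)\Bigm| y_i=t\Big].
\]
Equality~\eqref{eq:euler} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
We write $u_i$ for $u_i(y_i)$, and we let $s_i\in\{-1,0,1\}$ be its sign. Since
\begin{equation}\label{eq:sum}
1-y_i=y_0+\sum_{j\neq i}y_j,
\end{equation}
Lemma~\ref{lem:euler} shows that $y_0u_i$ and $y_ju_i$, for $j\neq i$, are
bounded. Thus all the integrands below are bounded.
Multiply~\eqref{eq:euler} by $s_iy_i$, which vanishes when $u_i=0$, and take
the expectation. This gives
\begin{equation}\label{eq:A}
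\E_*\Big[(1-c_i)(1-y_i)\,y_i\vert u_i\vert+c_is_iy_i\sum_{j\neq i}y_ju_j\Big]=0 .
\end{equation}
A second relation comes from integration by parts. Fix $j\neq i$ and freeze
all of $y_1,\dotsc,y_k$ but $y_j$. The function
$y_j\mapsto y_j^{a_j}y_0^{b}\,g_j(y_j)$ is absolutely continuous, it vanishes at
both ends of its interval of definition, and its derivative is
\[
\big(a_jy_0-b\,y_j+y_0y_ju_j\big)\,y_j^{a_j-1}y_0^{b-1}g_j(y_j).
\]
As $y_i\vert u_i\vert$ is frozen, we obtain
\begin{equation}\label{eq:B}
\E_*\Big[y_i\vert u_i\vert\,\big(b\,y_j-a_jy_0-y_0y_ju_j\big)\Big]=0 .
\end{equation}
Multiply~\eqref{eq:B} by $\lambda_{ij}$, sum over $j\neq i$ and
add~\eqref{eq:A}. Using~\eqref{eq:sum} and $1-c_i+b\lambda_{ij}=c_j$ we get
\[
\E_*\Big[\gamma_i\,y_0y_i\vert u_i\vert+\sum_{j\neq i}s_i\,y_iy_j\,Q_{ij}\Big]=0,
\qquad Q_{ij}=c_ju_i+c_iu_j-\lambda_{ij}y_0u_iu_j .
\]
The point is that $Q_{ij}$ is symmetric in $i,j$. Summing over $i$ therefore
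yields
\begin{equation}\label{eq:identity}
\sum_i\gamma_i\,\E_*\big[y_0y_i\vert u_i\vert\big]
+\sum_{i<j}\E_*\big[y_iy_j\,(s_i+s_j)\,Q_{ij}\big]=0 .
\end{equation}

We claim that $(s_i+s_j)Q_{ij}\geq0$ almost surely. This quantity vanishes if
$u_i$ and $u_j$ have opposite signs. It equals $c_i\vert u_j\vert$ if $u_i=0$,
and $c_j\vert u_i\vert$ if $u_j=0$. If $u_i$ and $u_j$ are both negative then so
is $Q_{ij}$, because $\lambda_{ij}\geq0$. If they are both positive,
then~\eqref{eq:slope} gives $c_i/u_i\geq\eta_i(1-y_i)\geq\eta_iy_0$, and
likewise for $j$, so that
\[
\frac{Q_{ij}}{u_iu_j}=\frac{c_i}{u_i}+\frac{c_j}{u_j}-\lambda_{ij}y_0
\geq(\eta_i+\eta_j-\lambda_{ij})\,y_0 .
\]
Now $\gamma_i>0$ implies $\eta_i\geq\min_{l\neq i}\lambda_{il}$. When $k=2$ this
says that $\eta_i\geq\lambda_{ij}$. When all the $c_l$ are at least $1/2$ it
gives $\eta_i\geq(c_i-1/2)/b$, and similarly $\eta_j\geq(c_j-1/2)/b$. In both
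cases $\eta_i+\eta_j\geq\lambda_{ij}$, which proves the claim.

Every term of~\eqref{eq:identity} must then be zero. Since $\gamma_i>0$, each
$u_i$ vanishes almost everywhere. Hence the $g_i$ are constant and the maximum
of~\eqref{eq:ratio} is $1$.
\end{proof}

\section{The range of exponents on the sphere}
\label{sec:sphere}
Put $N=n+1$. Let $E_1,\dotsc,E_k$, where $k\geq 2$, be mutually orthogonal
subspaces of $\R^N$, of dimensions $d_1,\dotsc,d_k\geq1$, and let $\pi_i$ be the
orthogonal projection onto $E_i$.
\begin{thm}\label{thm:subspaces}
Assume that $d_1+\dots+d_k\leq N-2$, and either that $k=2$ or that $d_i\leq N/2$
for all $i$. Let $c\in[0,1]^k$. If
\begin{equation}\label{eq:range2}
(N-d_i)\,c_i+\sum_{j\neq i}d_jc_j\leq N-d_i\qquad\text{for every }i\leq k,
\end{equation}
then for all non--negative measurable functions $g_i$ on $E_i$
\begin{equation}\label{eq:subspaces}
\int_{\Sp^n}\prod_{i=1}^kg_i(\pi_ix)\,\sigma(dx)\leq\prod_{i=1}^k\Vert g_i\Vert_{1/c_i}.
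\end{equation}
If~\eqref{eq:range2} fails, the inequality does not hold with any finite constant.
\end{thm}
\begin{rem}
The case of two subspaces one of which is a line also follows from the
Busemann--Straus--Grinberg extension of the intersection inequality,
see~\cite{rubin}.
\end{rem}
\begin{proof}
Let $y_i=\vert\pi_ix\vert^2$. Under $\sigma$ this variable has the beta law with
parameters $d_i/2$ and $(N-d_i)/2$. For the necessity we concentrate near $E_i$,
as in the examples of~\cite{cll,bramati2}. Let $g_i$ be the indicator of
$\{y_i\geq1-\varepsilon\}$ and, for $j\neq i$, let $g_j$ be that of
$\{y_j\leq\varepsilon\}$. The first event is contained in the others. As
$\varepsilon\to0$ its measure is of order $\varepsilon^{(N-d_i)/2}$, whereas
$\sigma(y_j\leq\varepsilon)$ is of order $\varepsilon^{d_j/2}$. So a finite
constant forces~\eqref{eq:range2}. No hypothesis on the dimensions was used here.

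By the multilinear Riesz--Thorin theorem, the logarithm of the best constant is
a convex function of $c$. It is thus enough to prove~\eqref{eq:subspaces} when
$c$ is a vertex of the polytope defined by $c_i\geq0$ and~\eqref{eq:range2};
note that these constraints imply $c_i\leq1$. Let $S$ be the support of such a
vertex. We may assume that $S$ has at least two elements, and we discard the
functions $g_i$ with $i\notin S$ by bounding them by their $L^\infty$ norm. For
$i\notin S$ the constraint~\eqref{eq:range2} is strict, as $\sum_jd_j<N$. At
least $k$ constraints are active at a vertex, so~\eqref{eq:range2} is an
equality for every $i\in S$. Setting $d_0=N-\sum_{j\in S}d_j\geq2$, we can write
these equalities in the two equivalent forms
\begin{equation}\label{eq:vertex}
\sum_{j\in S\setminus\{i\}}(c_i+c_j-1)\,d_j=(1-c_i)\,d_0,
\qquad\Big(c_i-\frac12\Big)(N-2d_i)=\frac N2-\sum_{j\in S}c_jd_j .
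\end{equation}
The first form shows that $c_i+c_j>1$ for some pair $i\neq j$ in $S$. Suppose
that all the $d_i$ are at most $N/2$. Some $c_i$ exceeds $1/2$, so the common
right--hand side of the second form is non--negative, and $c_j\geq1/2$ for every
$j\in S$ such that $d_j<N/2$. At most one $j\in S$ has $d_j=N/2$. If there is
one, the right--hand side vanishes, the other $c_i$, $i\in S$, equal $1/2$, and
therefore $c_j>1/2$.

In all cases $(c_i)_{i\in S}$ satisfies the hypotheses of
Theorem~\ref{thm:dirichlet} with $a_i=d_i/2$ and $b=d_0/2\geq1$, and these are
the parameters of the Dirichlet law of $(y_i)_{i\in S}$. Given this vector, the
$\pi_ix$ are independent and uniformly distributed on spheres of radii
$\sqrt{y_i}$. So replacing each $g_i$ by its radial average leaves the
left--hand side of~\eqref{eq:subspaces} unchanged, and does not increase the
right--hand side. Theorem~\ref{thm:dirichlet} then gives the result.
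\end{proof}

We come back to functions of the coordinates and state our main result.
\begin{thm}\label{thm:main}
Let $n\geq2$ and $c\in[0,1]^{n+1}$. If~\eqref{eq:range} fails then
$\BL(c)=\infty$. If~\eqref{eq:range} holds then
\[
\BL(c)\leq1+C\e^{-\delta n},
\]
and $\BL(c)=1$ in each of the following cases: at least two of the $c_i$ vanish,
or $n=2$, or $n\geq n_0$, where $n_0$ is a universal constant.
\end{thm}
\begin{proof}
Condition~\eqref{eq:range} is~\eqref{eq:range2} for the $n+1$ coordinate axes,
so it is necessary. Let $c\neq0$ be a vertex of the corresponding polytope, and
let $k$ be the size of its support $S$. The constraints read
$(n-1)c_i+\sum_jc_j\leq n$. Those with $i\in S$ show that those with $i\notin S$
are strict, so the former are all equalities. Hence $c_i=n/(n+k-1)$ on $S$, and
the inequality attached to this vertex is~\eqref{eq:k}.

For $k=1$ it is trivial, for $2\leq k\leq n-1$ it is a particular case of
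Theorem~\ref{thm:subspaces}, and for $k=n+1$ it is~\eqref{eq:cll}. For $k=n=2$
it is~\eqref{eq:busemann}. For $k=n\geq3$ we show in Theorem~\ref{thm:last}
below that it holds with constant $1+C\e^{-\delta n}$, and with constant $1$ if
$n\geq n_0$. We conclude by the convexity of $\log\BL$, observing that a point
with two vanishing coordinates is a convex combination of vertices with
$k\leq n-1$.
\end{proof}
\begin{rem}
Suppose that the coordinates are replaced by $n+1$ blocks of the same dimension
$d\geq2$, as happens for the unit sphere of $\mathbb C^{n+1}$. The polytope is
again~\eqref{eq:range}, and now the constant is $1$ on all of it for every
$n\geq2$. Indeed Theorem~\ref{thm:subspaces} covers the vertices with
$2\leq k\leq n$, and the vertex $(1/2,\dotsc,1/2)$ is treated in~\cite{bcm}.
\end{rem}

\section{The case of $n$ coordinates}
\label{sec:last}
When exactly one coordinate is left out, the parameter $b$ equals $1/2$ and the
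proof of~\eqref{eq:slope} breaks down. We proceed differently. In this section
$n\geq3$,
\[
p=2-\frac1n,\qquad p'=\frac{2n-1}{n-1},
\]
and products and sums run over $i\leq n$.
\begin{thm}\label{thm:last}
For all non--negative measurable $g_1,\dotsc,g_n$ we have
\[
\int_{\Sp^n}\prod_ig_i(x_i)\,\sigma(dx)\leq(1+C\e^{-\delta n})\prod_i\Vert g_i\Vert_p .
\]
There is a universal $n_0$ such that the constant can be taken equal to $1$ for
$n\geq n_0$.
\end{thm}
We split the sphere according to the set
\[
D=\big\{x\in\Sp^n\colon\ x_i^2\leq1/3\text{ for all }i\leq n\big\}.
\]
On $D$ an exponent smaller than $p$ is available. It is obtained by stopping
the heat flow argument of~\cite{cll}, of which the proof in~\cite{lehec} is the
stochastic control version, before any coordinate gets large.
\begin{lem}\label{lem:bulk}
We have
$\displaystyle\int_D\prod_ig_i(x_i)\,\sigma(dx)\leq(1+C\e^{-\delta n})\prod_i\Vert g_i\Vert_{5/3}$.
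\end{lem}
\begin{proof}
Let $q=5/3$. By density and Fatou's lemma we may take the $g_i$ smooth and
positive. Let $(X_t)$ be the Brownian motion on $\Sp^n$, with generator
$\Delta/2$ and semigroup $(P_t)$, and let $\tau$ be the first time at which
$\max_{i\leq n}(X_t^i)^2\geq2/5$. Put $G_i(x)=g_i(x_i)^q$ and
\[
Z_t=\prod_i\big(P_{1-t}G_i(X_t)\big)^{1/q},\qquad v_i=\nabla\log P_{1-t}G_i(X_t).
\]
By It\^o's formula the drift of $Z$ is
$\frac12Z_t\big(q^{-2}\vert\sum v_i\vert^2-q^{-1}\sum\vert v_i\vert^2\big)$.
Since $P_{1-t}G_i$ depends only on $x_i$, we have $v_i=\beta_i(e_i-X_t^iX_t)$ for
some scalar $\beta_i$. Thus $\sum v_i$ is an orthogonal projection of
$\sum\beta_ie_i$, and for $t<\tau$
\[
\Big\vert\sum_iv_i\Big\vert^2\leq\sum_i\beta_i^2
=\sum_i\frac{\vert v_i\vert^2}{1-(X_t^i)^2}\leq q\sum_i\vert v_i\vert^2 .
\]
So $(Z_{t\wedge\tau})_{t\leq1}$ is a positive supermartingale, and
$\E_x[Z_1\mathbf 1_{\{\tau>1\}}]\leq\prod_i(P_1G_i(x))^{1/q}$. The spherical
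harmonics of degree $m$ form a space of dimension at most $(n+1)^m$, on which
$P_1$ has eigenvalue $\e^{-m(m+n-1)/2}\leq\e^{-mn/2}$. The kernel of $P_1$ with
respect to $\sigma$ is therefore at most $(1-(n+1)\e^{-n/2})^{-1}$.
Integrating in $x$ and reversing time we obtain
\[
\int_{\Sp^n}\prob_x(\tau>1)\prod_ig_i(x_i)\,\sigma(dx)
\leq\big(1-(n+1)\e^{-n/2}\big)^{-n/q}\prod_i\Vert g_i\Vert_q .
\]
It remains to bound $\prob_x(\tau>1)$ from below on $D$. The function
$V_i=\e^{nx_i^2/4}$ satisfies
\[
\frac12\Delta V_i=\frac n4\Big(\frac n2x_i^2(1-x_i^2)+1-(n+1)x_i^2\Big)V_i
\leq\frac n4\Big(1-\frac n2x_i^2\Big)V_i\leq\frac n4 .
\]
Hence for $x\in D$
\[
\prob_x(\tau\leq1)\leq\e^{-n/10}\sum_i\E_x\big[V_i(X_{1\wedge\tau})\big]
\leq n\,\e^{-n/10}\Big(\e^{n/12}+\frac n4\Big)\leq C\e^{-\delta n}.
\]
This is enough for large $n$. For each fixed $n$ the infimum of
$\prob_x(\tau>1)$ over $D$ is positive, because the probability that $X$ stays
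within a given distance of its starting point up to time $1$ is positive and
does not depend on that point. So the remaining values of $n$ are absorbed in $C$.
\end{proof}

Outside $D$ the exponent $p$ is needed, but the constant is very small.
\begin{lem}\label{lem:tail}
We have
$\displaystyle\int_{\Sp^n\setminus D}\prod_ig_i(x_i)\,\sigma(dx)\leq C\e^{-\delta n}\prod_i\Vert g_i\Vert_p$.
\end{lem}
\begin{proof}
Assume that $\Vert g_i\Vert_p=1$ and let
$\varphi_i(t)=g_i(t)\big(\kappa_n(1-t^2)^{n/2-1}\big)^{1/p}$, so that
$\varphi_i^p$ is a probability density on $[-1,1]$. At the cost of a factor $n$
we may restrict to the set where $x_1^2=\max_{i\leq n}x_i^2>1/3$. Write
\[
L=1-x_1^2,\qquad Y=x_2^2+\dots+x_n^2 .
\]
On this set $Y\leq L<2/3$, and $x_j^2\leq1/2$ for $2\leq j\leq n$. As
$(1-s)^{-1}\leq4^s$ on $[0,1/2]$, we have
$\prod_{j=2}^n(1-x_j^2)^{-1}\leq4^{2/3}$. The vector $(x_1,\dotsc,x_n)$ has
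density $2\vert\Sp^n\vert^{-1}(L-Y)^{-1/2}$ on the unit ball, where
$\vert\Sp^n\vert$ is the area of the sphere. Our integral is thus at most
$2\vert\Sp^n\vert^{-1}\kappa_n^{-n/p}4^{n/(3p)}I$, where
\[
I=\int_{\{Y<L<2/3\}}L^{-(n/2-1)/p}(L-Y)^{-1/2}\prod_i\varphi_i(x_i)\,dx_1\dotsm dx_n .
\]
The image of $\varphi_1(x_1)\mathbf 1_{\{x_1^2>1/3\}}dx_1$ by the map $L$ has a
density $\psi$ satisfying $\int\psi^p\,dL\leq C$. Let $m$ be the density of $Y$
under the probability measure $\prod_{j=2}^n\varphi_j^p\,dx_j$. By H\"older's
inequality on the spheres of $\R^{n-1}$, the image of
$\prod_{j=2}^n\varphi_j\,dx_j$ by the map $Y$ has density at most
\[
m(Y)^{1/p}\Big(\tfrac12\vert\Sp^{n-2}\vert\,Y^{(n-3)/2}\Big)^{1/p'} .
\]
Our choice of $p$ means exactly that $n/p=1+(n-1)/p'$. Collecting the powers of
$L$ and $Y$ we therefore get
\[
I\leq\vert\Sp^{n-2}\vert^{1/p'}\int_0^\infty\!\!\int_0^\infty
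L^{1/p}\psi(L)\,\big(Ym(Y)\big)^{1/p}\,w\Big(\frac YL\Big)\,\frac{dY}Y\frac{dL}L,
\]
where $w(t)=t^{(n-1)/(2p')}(1-t)^{-1/2}\mathbf 1_{\{t<1\}}$. We apply Young's
inequality on the multiplicative group $(0,\infty)$ with exponents $p$, $p$ and
$r=p'/2$. Since $1<r\leq5/4$,
\[
\int_0^\infty w(t)^r\,\frac{dt}t=\int_0^1t^{(n-5)/4}(1-t)^{-r/2}\,dt
\leq\int_0^1t^{-1/2}(1-t)^{-5/8}\,dt,
\]
and so $I\leq C\vert\Sp^{n-2}\vert^{1/p'}\leq Cn\vert\Sp^n\vert^{1/p'}$. By
Stirling's formula $\vert\Sp^n\vert$ and $\kappa_n^n$ are within universal
factors of $(2\pi\e/n)^{n/2}$ and $(n/2\pi)^{n/2}$ respectively. Altogether the
integral in the statement is at most
\[
Cn^2\,\big(\vert\Sp^n\vert\,\kappa_n^n\big)^{-1/p}\,4^{n/(3p)}
\leq Cn^2\,\big(4^{2/3}/\e\big)^{n/(2p)},
\]
and $4^{2/3}<\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:last}]
Call $\Lambda$ the integral to be estimated. The two lemmas give, for some
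$\varepsilon_n\leq C\e^{-\delta n}$,
\begin{equation}\label{eq:defective}
\Lambda\leq(1+\varepsilon_n)\prod_i\Vert g_i\Vert_{5/3}+\varepsilon_n\prod_i\Vert g_i\Vert_p .
\end{equation}
Since $p\geq5/3$, the first assertion follows. For the second one we remove the
defect with the help of spectral information, much as one tightens a
log--Sobolev inequality.

Let $n$ be large and suppose that $\Lambda>\prod_i\Vert g_i\Vert_p$. Normalize
so that $g_i=1+h_i$ with $\int h_i\,d\nu=0$, and let $t_i=\Vert h_i\Vert_p$.
By~\eqref{eq:defective}, each ratio $\Vert g_i\Vert_{5/3}/\Vert g_i\Vert_p$ is
at least $(1-\varepsilon_n)/(1+\varepsilon_n)$. On the other hand, for $n\geq4$
H\"older's inequality gives
$\Vert g_i\Vert_{5/3}\leq\Vert g_i\Vert_1^{1/15}\Vert g_i\Vert_{7/4}^{14/15}\leq\Vert g_i\Vert_p^{14/15}$.
Hence $\Vert g_i\Vert_p\leq1+C\varepsilon_n$. Recall the uniform convexity
inequality of~\cite{bcl}: for $1<p\leq2$,
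\[
\Vert f+h\Vert_p^2+\Vert f-h\Vert_p^2\geq2\Vert f\Vert_p^2+2(p-1)\Vert h\Vert_p^2 .
\]
Taking $f=1+h_i/2$, whose norm is at least $1$, and $h=h_i/2$, we get
\begin{equation}\label{eq:convex}
\Vert g_i\Vert_p^2\geq1+t_i^2/3 .
\end{equation}
In particular $s:=\sum_it_i\leq Cn\sqrt{\varepsilon_n}\leq1$.

We now expand $\prod_i(1+h_i)$. The terms of degree one have integral zero. By
the first assertion, applied to some of the $\vert h_i\vert$ and to constants,
the terms of degree three or more contribute at most
$Cs^3\leq Cns\sum_it_i^2$. Therefore
\begin{equation}\label{eq:expand}
\Lambda\leq1+\sum_{i<j}\langle h_i,Kh_j\rangle+Cn^2\sqrt{\varepsilon_n}\,\sum_it_i^2,
\end{equation}
where $Kh(t)$ is the conditional expectation of $h(x_2)$ given $x_1=t$, and the
scalar product is that of $L^2(\nu)$. The spectrum of $K$ is classical
(Funk--Hecke formula, see also~\cite{ccl}). The orthogonal polynomials of $\nu$
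are eigenfunctions, with eigenvalue $0$ in odd degree and
\[
(-1)^m\,\frac{1\cdot3\dotsm(2m-1)}{n(n+2)\dotsm(n+2m-2)}
\]
in degree $2m$. Let $\chi$ be the normalized eigenfunction of degree $2$. It is
proportional to $(n+1)t^2-1$. As $(n+1)t^2$ has variance $2n/(n+3)$ and third
moment at most $15$, we have $\Vert\chi\Vert_3\leq C$. Write
\[
Kh=\langle h,1\rangle-\frac1n\langle h,\chi\rangle\chi+Rh .
\]
The operator $R$ has norm at most $3/n^2$ on $L^2$. It has norm at most $C$ from
$L^{3/2}$ to $L^3$, because $K$ has norm $1$ between these spaces
by~\eqref{eq:busemann}. Interpolating with parameter $\theta=3/(2n-1)$ gives
\[
\Vert R\Vert_{L^p\to L^{p'}}\leq Cn^{-2(1-\theta)}\leq Cn^{-2}.
\]
Let $\beta_i=\langle h_i,\chi\rangle$. Since $p'\leq3$ we have
$\vert\beta_i\vert\leq Ct_i$. Using
$-\sum_{i<j}\beta_i\beta_j\leq\frac12\sum_i\beta_i^2$ we obtain
\[
\sum_{i<j}\langle h_i,Kh_j\rangle\leq\frac1{2n}\sum_i\beta_i^2+\frac C{n^2}\,s^2
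\leq\frac Cn\sum_it_i^2 .
\]
Finally~\eqref{eq:convex} and $\sum_it_i^2\leq1$ imply
$\prod_i\Vert g_i\Vert_p\geq1+\frac17\sum_it_i^2$. Together
with~\eqref{eq:expand} this yields
\[
\frac17\sum_it_i^2<\Lambda-1\leq C\Big(\frac1n+n^2\sqrt{\varepsilon_n}\Big)\sum_it_i^2,
\]
which is impossible when $n$ is large enough.
\end{proof}

\section{The dual inequality}
Inequalities of type~\eqref{eq:bl} are equivalent to subadditivity properties of
the relative entropy, see~\cite{cc}. Let $\mu$ be a probability measure on
$\Sp^n$ and let $\mu_i$ be the law of $x_i$ under $\mu$. The dual form
of~\eqref{eq:cll} is
$\sum_i\mathrm H(\mu_i\mid\nu)\leq2\,\mathrm H(\mu\mid\sigma)$, and the factor
$2$ is optimal~\cite{cll}. The next result strengthens it: each marginal entropy
can be raised to a fraction $1/n$ of the total at no cost.
\begin{thm}
Let $1\leq k\leq n+1$. Unless $3\leq k=n<n_0$, we have
\begin{equation}\label{eq:entropy}
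\sum_{i=1}^k\mathrm H(\mu_i\mid\nu)\leq\Big(1+\frac{k-1}n\Big)\mathrm H(\mu\mid\sigma).
\end{equation}
Consequently, if $n=2$ or $n\geq n_0$,
\[
\sum_{i=1}^{n+1}\max\Big\{\mathrm H(\mu_i\mid\nu),\ \frac1n\,\mathrm H(\mu\mid\sigma)\Big\}
\leq2\,\mathrm H(\mu\mid\sigma).
\]
\end{thm}
\begin{proof}
We may assume that $H=\mathrm H(\mu\mid\sigma)$ is finite. Let $p=1+(k-1)/n$ and
$F(x)=\prod_{i\leq k}\frac{d\mu_i}{d\nu}(x_i)^{1/p}$. Then $\int F\,d\sigma\leq1$
by~\eqref{eq:k}, so Jensen's inequality gives $\int\log F\,d\mu\leq H$. This
is~\eqref{eq:entropy}. Now let $k$ be the number of indices for which
$\mathrm H(\mu_i\mid\nu)>H/n$. If $k=0$ the second inequality is obvious.
Otherwise we apply~\eqref{eq:entropy} to these indices, and observe that
$1+\frac{k-1}n+\frac{n+1-k}n=2$.
\end{proof}

We close with the question that this article leaves open. We expect that
$\BL(c)=1$ on the whole range~\eqref{eq:range} in every dimension. What is
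missing is~\eqref{eq:k} with constant exactly $1$ for $3\leq k=n<n_0$, the first
case being three functions in $L^{5/3}$ on $\Sp^3$. We have not computed $n_0$,
and the estimates of section~\ref{sec:last} would give a large value. By the
remark following Theorem~\ref{thm:dirichlet}, a proof cannot be valid for all
Dirichlet laws with $b<1$, so it would have to use the size of the parameters in
a way that we have not found.

\end{document}
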